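\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\BC{\mathbb C}
\newcommand\BG{\mathbb G}
\newcommand\BP{\mathbb P}
\newcommand\BQ{\mathbb Q}
\newcommand\BZ{\mathbb Z}
\newcommand\CB{\mathcal B}
\newcommand\CK{\mathcal K}
\newcommand\CN{\mathcal N}
\newcommand\fg{\mathfrak g}
\newcommand\fl{\mathfrak l}
\newcommand\ft{\mathfrak t}
\newcommand\HBM{H^{\mathrm{BM}}}
\newcommand\HG{H^{\BG}}
\newcommand\Hbar{\overline H}
\newcommand\Mbar{\overline M}
\newcommand\tors{\mathrm{tors}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Local torsion of Schubert varieties and nilpotent cones}
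\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at every rationally smooth torus fixed point of a Schubert variety, of finite or Kac--Moody type, the numerator of the equivariant multiplicity is the alternating product of the orders of the torsion subgroups of the local homology groups. The numerator is therefore a topological invariant of the singularity, which answers a question of Juteau and Williamson. This is a case of a formula for any attractive fixed point whose link has the rational homology of a sphere. As a second application, we compute the same alternating product at every point of the nilpotent cone of a semisimple Lie algebra in terms of Springer representations.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $X_w$ is a Schubert variety for a complex reductive group, or for a Kac--Moody group, and $x$ is a point of $X_w$ fixed by the maximal torus. The equivariant multiplicity of $X_w$ at $x$ is a rational function that can be calculated in the nil Hecke ring. Kumar \cite{Ku1} showed that if $X_w$ is rationally smooth at $x$, then this function is a positive integer $f_{x,w}$ divided by a product of roots, and that $x$ is a smooth point exactly when $f_{x,w}=1$. Arabia \cite{Ar} and Brion \cite{Br2} extended these criteria to other torus actions.

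The integer $f_{x,w}$ is defined using the torus, and it is not evident that it depends only on the singularity. Juteau and Williamson \cite{JW} proved that a neighborhood of $x$ is $p$-smooth (a homology manifold modulo $p$) if and only if $f_{y,w}$ is an integer prime to $p$ for all $y$ with $x\leq y\leq w$. In the introduction to \cite{JW} they express the hope that, at a rationally smooth point, $f_{x,w}$ itself is an invariant of the singularity up to smooth equivalence. For the case when the punctured normal slice at $x$ is smooth, they conjectured that $f_{x,w}$ is the order of the torsion in its cohomology \cite[Conjecture 1.5]{JW}. Gui, Guo, and Lin \cite{GGL} have recently proved this conjecture together with its local form, which identifies the $p$-part of $f_{x,w}$ when the punctured slice is $p$-smooth. Their theorem also covers other attractive fixed points, provided that the punctured variety is $p$-smooth and its equivariant cohomology has no $p$-torsion. For Schubert varieties the second condition comes from work of Fiebig and Williamson \cite{FW}.

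For a given prime $p$, these results reach the generic points of the locus where $X_w$ is not $p$-smooth, but no deeper points of that locus. At deeper points the order of the torsion can differ from $f_{x,w}$ (see \S\ref{ssec:compare}), and as far as we know the invariance question has remained open. In this paper we answer it by proving that
\[
f_{x,w}=\prod_i \bigl|H_i(X_w,X_w\setminus\{x\};\BZ)_{\tors}\bigr|^{(-1)^i}
\]
at every rationally smooth point. The only hypothesis we use concerns the rational local homology at the single point $x$.

This identity is a case of our main theorem (Theorem~\ref{thm:main}), which concerns an arbitrary attractive fixed point and has no hypothesis on the nearby singularities or on equivariant cohomology. The theorem also belongs to an older line of work. If the link of a weighted homogeneous normal surface singularity is a rational homology sphere, then the order of its first homology group is the absolute value of the Euler number of the Seifert fibration times the product of the orders of the exceptional fibres (see \cite{Or}). Milnor and Orlik \cite{MO} calculated the corresponding order for isolated weighted homogeneous hypersurface singularities. Theorem~\ref{thm:main} extends the surface formula to weighted homogeneous singularities of any dimension and codimension, isolated or not.

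The nilpotent cone $\CN$ of a semisimple Lie algebra is rationally smooth, by a theorem of Borho and MacPherson \cite{BM}, and so the main theorem applies to all of its transverse slices. Combining it with Springer theory, we obtain a closed formula for the alternating product at every point of $\CN$ (Theorem~\ref{thm:nil}). At the origin the value is the order of the Weyl group. Here, as for Schubert varieties, we do not determine the individual homology groups.

The proof rests on a Herbrand quotient. In non-positive degrees the $\BC^*$-equivariant Borel--Moore homology of a variety is periodic with period two. When there are no fixed points, the two groups that occur are finite. The ratio of their orders is multiplicative over strata, just as in the cohomology of cyclic groups \cite[Chapter VIII]{Se}, and so it can be calculated without knowing how the strata fit together.

The results are stated in \S\ref{sec:main}. The main theorem is proved in \S\ref{sec:proof}, and it is applied to Schubert varieties in \S\ref{sec:schubert} and to nilpotent cones in \S\ref{sec:nil}. Two calculations used along the way are carried out in \S\ref{sec:herbrand} and \S\ref{sec:lefschetz}.

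\subsection{Notation and conventions}

Varieties are complex, not necessarily irreducible, and have the classical topology. Set $\BG=\BC^*$ and let $\mu_k\subset\BG$ be the group of $k$th roots of unity. If $\BG$ acts on $Y$, then $\BG_y$ is the stabilizer of a point $y$. Borel--Moore homology with integer coefficients is denoted by $\HBM_i(Y)$. If a torus $T$ acts on $Y$, then $H^T_i(Y)$ is the equivariant Borel--Moore homology with integer coefficients \cite[\S2.8]{EG}.

The Euler characteristic of $Y$ is $\chi(Y)$. It is the same for ordinary cohomology and for Borel--Moore homology. We use three standard facts about it.
\begin{itemize}
\item Constructible functions can be integrated with respect to $\chi$, and an integral may be calculated by first integrating over the fibres of a morphism (see \cite{Mac}).
\item If a torus $T$ acts on $Y$, then $\chi(Y)=\chi(Y^T)$.
\item If $\sigma$ is an automorphism of $Y$ of finite order, then $\chi(Y^\sigma)$ is the alternating sum of the traces of $\sigma$ on the groups $H^i(Y;\BQ)$.
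\end{itemize}

\section{Statement of the main theorem}\label{sec:main}

\subsection{Local torsion}\label{ssec:tau}

Suppose $y$ is a point of an irreducible variety $Y$. The local homology groups $L_i(Y,y)=H_i(Y,Y\setminus\{y\};\BZ)$ are finitely generated, and almost all of them vanish. Define the \emph{local torsion} of $Y$ at $y$ to be the positive rational number
\[
\tau(Y,y)=\prod_i |L_i(Y,y)_{\tors}|^{(-1)^i}.
\]
Call $y$ \emph{$\BQ$-spherical} if $\bigoplus_i L_i(Y,y)$ has rank one, that is, if the link of $y$ has the rational homology of a sphere. Thus $Y$ is rationally smooth at $y$ when all points in a neighborhood of $y$ are $\BQ$-spherical.

Say that $(Y,y)$ and $(Y',y')$ are \emph{stably homeomorphic} if the germs $(Y\times\BC^a,(y,0))$ and $(Y'\times\BC^b,(y',0))$ are homeomorphic for some $a$ and $b$. Smoothly equivalent singularities are stably homeomorphic. Multiplying by $\BC$ shifts local homology by two degrees. Hence the local torsion, and the property of being $\BQ$-spherical, are preserved by stable homeomorphism.

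\subsection{Attractive fixed points}

Let $T$ be a torus and let $V$ be a $T$-module with a basis of weight vectors, of weights $\gamma_1,\dots,\gamma_N$. A cocharacter $\lambda$ of $T$ is \emph{positive} if $\langle\gamma_j,\lambda\rangle>0$ for all $j$. Assume that positive cocharacters exist. By a \emph{$T$-cone} we mean an irreducible, closed, $T$-stable subvariety $X$ of such a module $V$. Then $0$ is the only fixed point in $X$, and we set $U=X\setminus\{0\}$. Every irreducible affine $T$-variety with an attractive fixed point is isomorphic to a $T$-cone.

We attach to $X$ two rational functions on the space of cocharacters. In $H^T_*(V)$ we have $[0]=\gamma_1\cdots\gamma_N[V]$ and $[X]=P_X[V]$ for a polynomial $P_X$. The \emph{equivariant multiplicity} of $X$ at $0$ is
\[
\varepsilon(X)=\frac{P_X}{\gamma_1\cdots\gamma_N}.
\]
It is independent of the embedding and compatible with homomorphisms of tori (see \cite{Ro} and \cite[\S4]{Br1}). Degenerating $X$ to a union of coordinate subspaces shows that $P_X$ is a non-empty sum of products of the $\gamma_j$. In particular, $P_X(\lambda)>0$ when $\lambda$ is positive.

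Next, suppose $y$ in $U$ has a one-dimensional orbit. The weights $\gamma_j$ with $y_j\neq0$ lie on one ray and generate an infinite cyclic group. Let $\gamma(y)$ be the generator of this group on that ray, so the stabilizer of $y$ is $\ker\gamma(y)$. For a character $\gamma$, let $U_\gamma$ be the set of all such $y$ with $\gamma(y)=\gamma$. Only finitely many $U_\gamma$ are non-empty, and each $U_\gamma/T$ is a locally closed subvariety of a weighted projective space. Define
\[
\Delta(X)=\prod_\gamma \gamma^{\chi(U_\gamma/T)}.
\]
If $X$ contains only finitely many one-dimensional orbits, then $\Delta(X)$ is the product of their characters. We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose $X$ is a $T$-cone and $0$ is a $\BQ$-spherical point of $X$. Then
\[
\varepsilon(X)\,\Delta(X)=\tau(X,0).
\]
\end{theorem}

For example, let $X$ be the surface $x^3+y^3+z^2=0$, of type $D_4$, with $T=\BG$ acting with weights $2,2,3$. At the identity cocharacter, $\varepsilon(X)$ has the value $6/12$. Three orbits have stabilizer $\mu_2$ and the other orbits in $U$ are free, so $\Delta(X)$ has the value $8$. The product is $4$, the order of the first homology group of the link.

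\subsection{Schubert varieties}

Let $G$ be a reductive group or a Kac--Moody group as in \cite{Ku2}, with Borel subgroup $B$, maximal torus $T$, and Weyl group $W$. Let $\Phi^+$ and $\Phi^-$ be the sets of positive and negative real roots. Identify $W$ with the set of $T$-fixed points in $G/B$, and let $X_w$ be the closure of $BwB/B$. For $x\leq w$, let $\varepsilon_x(X_w)$ be the equivariant multiplicity of $X_w$ at $x$, and set
\[
\Phi(x,w)=\{\,\gamma\in x\Phi^-\mid s_\gamma x\leq w\,\}
\quad\text{and}\quad
f_{x,w}=\varepsilon_x(X_w)\prod_{\gamma\in\Phi(x,w)}\gamma .
\]
Kumar has shown that $f_{x,w}$ is a positive integer if $X_w$ is rationally smooth at $x$, and that
\begin{equation}\label{eq:kumar}
\text{$X_w$ is smooth at $x$ if and only if $f_{x,w}=1$}
\end{equation}
(see \cite{Ku1} and \cite[Chapter XII]{Ku2}). Real roots are indivisible in the root lattice, so at a rationally smooth point $f_{x,w}$ is the numerator of $\varepsilon_x(X_w)$ written in lowest terms over that lattice.

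\begin{theorem}\label{thm:schubert}
Suppose $x$ is a $\BQ$-spherical point of $X_w$; for instance, suppose $X_w$ is rationally smooth at $x$. Then $f_{x,w}=\tau(X_w,x)$.
\end{theorem}

The first corollary is the invariance that Juteau and Williamson hoped for.

\begin{corollary}\label{cor:inv}
Suppose $X_w$ and $X_{w'}$ are Schubert varieties, possibly for different groups, that are rationally smooth at $x$ and $x'$, respectively. If $(X_w,x)$ and $(X_{w'},x')$ are smoothly equivalent, or merely stably homeomorphic, then $f_{x,w}=f_{x',w'}$.
\end{corollary}

By \cite[Corollary 1.3]{JW}, an open subset of a Schubert variety that is an integral homology manifold is smooth. The second corollary shows that it suffices to look at one point.

\begin{corollary}\label{cor:smooth}
A point $y$ of $X_w$ is smooth if and only if $\bigoplus_iL_i(X_w,y)\cong\BZ$.
\end{corollary}

\subsection{Nilpotent cones}\label{ssec:nil}

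Let $\fg$ be a complex semisimple Lie algebra with Cartan subalgebra $\ft$, Weyl group $W$, and nilpotent cone $\CN$. For $e$ in $\CN$, let $\CB_e$ be the variety of Borel subalgebras that contain $e$. Let $Q_e$ be the character of the Springer representation of $W$ on $\sum_i(-1)^iH^i(\CB_e;\BQ)$, normalized so that $W$ acts trivially on $H^0$. For $w$ in $W$ there are unique integers $a_k(w)$, almost all zero, such that
\[
\det(z-w\mid\ft)=\prod_{k\geq1}(z^k-1)^{a_k(w)}.
\]
Each $a_k$ is a class function. Let $\langle\,\cdot\,,\,\cdot\,\rangle_W$ be the usual inner product of class functions.

\begin{theorem}\label{thm:nil}
For every $e$ in $\CN$,
\[
\tau(\CN,e)=|W|\prod_{k\geq2}k^{-k\langle a_k,\,Q_e\rangle_W}.
\]
\end{theorem}

\begin{corollary}\label{cor:levi}
Suppose $e$ lies in a Levi subalgebra $\fl$, with Weyl group $W_\fl$ and nilpotent cone $\CN_\fl$. Then
\[
\tau(\CN,e)=|W:W_\fl|\;\tau(\CN_\fl,e).
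\]
In particular, $\tau(\CN,0)=|W|$. If $\fg=\mathfrak{sl}_n$ and $e$ has Jordan blocks of sizes $n_1,\dots,n_s$, then $\tau(\CN,e)=n!/(n_1!\cdots n_s!)$.
\end{corollary}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $X\subseteq V$ be a $T$-cone of dimension $n$. The positive cocharacters are Zariski dense in the space of cocharacters, so it is enough to show that
\begin{equation}\label{eq:goal}
\varepsilon(X)(\lambda)\,\Delta(X)(\lambda)=\tau(X,0)
\end{equation}
for each positive $\lambda$. Fix $\lambda$ and let $\BG$ act on $V$ through it. There are three steps. We identify $\Delta(X)(\lambda)$ with a Herbrand quotient of $U$, we express the left-hand side of \eqref{eq:goal} in terms of $\HG_*(X)$, and we pass from equivariant to ordinary homology. Only the last step uses the hypothesis on the point $0$.

First we recall the properties of equivariant homology that are needed. Suppose $Y$ is a locally closed, $\BG$-stable subvariety of a $\BG$-module. Then $\HG_*(Y)$ is a module over $H^*_{\BG}(\mathrm{pt})=\BZ[u]$, and $u$ lowers degrees by two. Each $\HG_i(Y)$ is finitely generated, and it is zero when $i>2\dim Y$. A closed, stable subvariety $Z$ gives a long exact sequence of $\BZ[u]$-modules
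\begin{equation}\label{eq:les}
\cdots\to \HG_i(Z)\to \HG_i(Y)\to \HG_i(Y\setminus Z)\to \HG_{i-1}(Z)\to\cdots.
\end{equation}
Let $\BC_m$ be the one-dimensional module of weight $m$. The sequence \eqref{eq:les} for the zero section of $Y\times\BC_1$ is the Gysin sequence
\begin{equation}\label{eq:gysin}
\cdots\to \HG_{i+2}(Y)\xrightarrow{\ u\ }\HG_i(Y)\to \HBM_i(Y)\to \HG_{i+1}(Y)\xrightarrow{\ u\ }\cdots,
\end{equation}
in which the map to $\HBM_i(Y)$ forgets the action. Ordinary homology vanishes in negative degrees, so
\begin{equation}\label{eq:period}
u\colon \HG_{i}(Y)\to \HG_{i-2}(Y)\ \text{ is an isomorphism for $i\leq0$.}
\end{equation}
When $\HG_0(Y)$ and $\HG_{-1}(Y)$ are finite, define the \emph{Herbrand quotient} of $Y$ by
\[
q(Y)=|\HG_0(Y)|\big/|\HG_{-1}(Y)|.
\]

\begin{proposition}\label{pro:herbrand}
Suppose $V$ is a $\BG$-module with positive weights and $Y$ is a locally closed, $\BG$-stable subvariety of $V\setminus\{0\}$. Then $q(Y)$ is defined, and
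\[
\log q(Y)=\int_{Y/\BG}\log|\BG_y|\,d\chi .
\]
\end{proposition}

We postpone the proof to \S\ref{sec:herbrand}.

\begin{lemma}\label{lem:one}
We have $q(U)=\Delta(X)(\lambda)$.
\end{lemma}

\begin{proof}
The torus $T$ acts on the projective variety $U/\BG$ and preserves the function $y\mapsto|\BG_y|$. The integral in Proposition~\ref{pro:herbrand} may therefore be taken over $(U/\BG)^T$. This is the set of one-dimensional $T$-orbits in $U$, so it is the disjoint union of the varieties $U_\gamma/T$. For $y$ in $U_\gamma$, the group $\BG_y$ is the kernel of $\gamma\circ\lambda$, which has order $\langle\gamma,\lambda\rangle$. The lemma follows.
\end{proof}

Set $M=\HG_*(X)$. The direct image $\iota\colon M\to\HG_*(V)=\BZ[u][V]$ satisfies
\begin{equation}\label{eq:iota}
\iota[X]=P_X(\lambda)\,u^{N-n}[V]
\quad\text{and}\quad
\iota[0]=\prod_j\langle\gamma_j,\lambda\rangle\,u^N[V].
\end{equation}
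Both coefficients are positive, so $[X]$ and $[0]$ each generate a free $\BZ[u]$-submodule of $M$. Set $\Mbar=M/\BZ[u][X]$.

\begin{lemma}\label{lem:two}
The groups $\Mbar_0$ and $\Mbar_{-1}$ are finite, and
\[
|\Mbar_0|/|\Mbar_{-1}|=\varepsilon(X)(\lambda)\,q(U).
\]
\end{lemma}

\begin{proof}
We have just seen that $\HG_*(\{0\})\to M$ is injective. Hence \eqref{eq:les} gives isomorphisms
\[
M_0/\BZ[0]\cong\HG_0(U)\quad\text{and}\quad \Mbar_{-1}=M_{-1}\cong\HG_{-1}(U).
\]
These groups are finite by Proposition~\ref{pro:herbrand}. So $M_0$ has rank one, and the kernel of $\iota\colon M_0\to\BZ u^N[V]\cong\BZ$ is the torsion subgroup of $M_0$. Consequently there is a constant $C$ such that $|M_0/\BZ a|=C\,|\iota(a)|$ for every element $a$ of $M_0$ of infinite order. Taking $a=u^n[X]$ and $a=[0]$, and using \eqref{eq:iota}, we get $|\Mbar_0|=\varepsilon(X)(\lambda)\,|\HG_0(U)|$.
\end{proof}

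\begin{lemma}\label{lem:three}
If $0$ is $\BQ$-spherical, then $|\Mbar_0|/|\Mbar_{-1}|=\tau(X,0)$.
\end{lemma}

\begin{proof}
The action of the positive real numbers identifies $X$ with the open cone over its intersection with the unit sphere of $V$. Thus $\HBM_i(X)\cong L_i(X,0)$ for all $i$. Because $X$ is irreducible, $\HBM_{2n}(X)=\BZ[X]$. Set $\Hbar=\HBM_*(X)/\BZ[X]$. By hypothesis, $\Hbar_i$ is finite and isomorphic to $L_i(X,0)_{\tors}$ for every $i$.

The subgroups $\BZ[u][X]\subseteq M$ and $\BZ[X]\subseteq\HBM_*(X)$ form an exact subcomplex of the Gysin sequence \eqref{eq:gysin} of $X$. The quotient complex
\[
\cdots\to\Mbar_{i+2}\to\Mbar_i\to\Hbar_i\to\Mbar_{i+1}\to\cdots\to\Hbar_0\to\Mbar_1\to\Mbar_{-1}\to0
\]
is therefore exact. It ends as shown because $\Hbar_{-1}=0$. Since $\Mbar_i=0$ for $i>2n$, descending induction shows that every $\Mbar_i$ is finite. The alternating product of the orders of the terms is $1$, and so
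\[
\tau(X,0)=\prod_{i\geq-1}|\Hbar_i|^{(-1)^i}
=\prod_{i\geq-1}\left(\frac{|\Mbar_i|}{|\Mbar_{i+2}|}\right)^{(-1)^i}
=\frac{|\Mbar_0|}{|\Mbar_{-1}|}. \qedhere
\]
\end{proof}

Lemmas \ref{lem:two} and \ref{lem:three} give
\begin{equation}\label{eq:circle}
\tau(X,0)=\varepsilon(X)(\lambda)\,q(U).
\end{equation}
By Lemma~\ref{lem:one} this is \eqref{eq:goal}, and Theorem~\ref{thm:main} is proved.

\section{The numerators \texorpdfstring{$f_{x,w}$}{f(x,w)}}\label{sec:schubert}

\subsection{Proof of Theorem \ref{thm:schubert} and its corollaries}

We use the following standard facts (see \cite[Chapters VII and XII]{Ku2}).
\begin{itemize}
\item The variety $X_w$ is the disjoint union of the cells $BvB/B$ for $v\leq w$. The cell of $v$ is $T$-equivariantly isomorphic to the module whose weights are the roots in $\Phi^+\cap v\Phi^-$, each with multiplicity one. The closure in $X_w$ of the axis of weight $\beta$ is obtained by adding the point $s_\beta v$.
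\item The set $X=X_w\cap xB^-B/B$, where $B^-$ is the opposite Borel subgroup, is an affine, open, $T$-stable neighborhood of $x$. It is contracted to $x$ by any cocharacter $\lambda$ that is positive on $x\Phi^-$.
\end{itemize}
Fix such a $\lambda$. A choice of $T$-homogeneous generators of the ideal of $x$ makes $X$ into a $T$-cone with vertex $x$ for which $\lambda$ is positive.

Distinct positive real roots are not proportional. So the one-dimensional orbits in $X_w$ are the punctured axes in the cells, and they are indexed by the pairs $(v,\beta)$ with $\beta$ in $\Phi^+$ and $s_\beta v<v\leq w$. An orbit lies in $X$ if and only if its closure contains $x$, that is, if and only if $x$ is $v$ or $s_\beta v$. Hence $X$ contains exactly one orbit of dimension one for each $\beta$ in $\Phi^+$ with $s_\beta x\leq w$, and no others. A point $y$ of this orbit has stabilizer $\ker\beta$, so $\gamma(y)=\pm\beta$. The sign is the one that makes $\gamma(y)$ positive on $\lambda$, which means that $\gamma(y)$ is in $x\Phi^-$. Therefore
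\[
\Delta(X)=\prod_{\gamma\in\Phi(x,w)}\gamma ,
\]
and Theorem~\ref{thm:schubert} follows from Theorem~\ref{thm:main}.

Corollary~\ref{cor:inv} now follows from the invariance of $\tau$ noted in \S\ref{ssec:tau}. For Corollary~\ref{cor:smooth}, we may translate by an element of $B$ and assume that $y$ is a fixed point $x$. If $\bigoplus_iL_i(X_w,x)\cong\BZ$, then $x$ is $\BQ$-spherical and $f_{x,w}=\tau(X_w,x)=1$. So $x$ is smooth by \eqref{eq:kumar}. The converse is clear.

\subsection{Comparison with the order of the torsion}\label{ssec:compare}

The signs in the definition of $\tau$ cannot be omitted. In type $B_2$ there is a three-dimensional Schubert variety with a transverse singularity $\BC^2/\{\pm1\}$. The non-zero local homology groups of this surface singularity are $L_4=\BZ$ and $L_2=\BZ/2$. The square of the variety is a rationally smooth Schubert variety of type $B_2\times B_2$. By the K\"unneth formula, the square of the surface singularity has
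\[
L_8=\BZ,\qquad L_6=(\BZ/2)^2,\qquad L_5=\BZ/2,\qquad L_4=\BZ/2 .
\]
The torsion has order $16$, while the numerator is $4=4\cdot2/2$.

Under the hypothesis of \cite{GGL} there is no such cancellation, and so Theorem~\ref{thm:schubert} contains their theorem for Schubert varieties. To see this, let $Y$ be the normal slice to the cell of $x$ in $X_w$, set $U=Y\setminus\{x\}$, and suppose $U$ is $p$-smooth. Let $\widetilde Y\to Y$ be the restriction of a Bott--Samelson resolution, let $F$ be the fibre over $x$, and set $\widetilde U=\widetilde Y\setminus F$. Take coefficients in $\BZ_p$. The groups
\[
H^*(\widetilde Y)\cong H^*(F)\quad\text{and}\quad H^*(\widetilde Y,\widetilde U)\cong H_{2\dim Y-*}(F)
\]
are free and lie in even degrees (see \cite[\S4.1]{JMW}). So $H^i(\widetilde U)$ is torsion-free for odd $i$. Poincar\'e duality holds on $U$, and $\widetilde U\to U$ is proper of degree one, so $H^i(U)$ embeds in $H^i(\widetilde U)$. Finally, $L_i(Y,x)_{\tors}\cong H^i(U;\BZ)_{\tors}$ by the universal coefficient theorem. Hence all of the $p$-torsion lies in even degrees, and its order is the $p$-part of $\tau(X_w,x)$.

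\section{Local torsion of the nilpotent cone}\label{sec:nil}

\subsection{Proof of Theorem \ref{thm:nil}}

We use the notation of \S\ref{ssec:nil}. Let $r=\dim\ft$ and let $d_1,\dots,d_r$ be the degrees of $W$. Choose an $\mathfrak{sl}_2$-triple $(e,h,e')$, with $h=e'=0$ if $e=0$, and let $\eta$ be the cocharacter of the adjoint group with derivative $h$. Let $\BG$ act on $\fg$ by $z\cdot y=z^2\Ad(\eta(z^{-1}))y$ and on $\ft$ by $z\cdot t=z^2t$. The Slodowy slice $\Sigma=e+\ker(\operatorname{ad}e')$ is then a $\BG$-module, with origin $e$ and with positive weights $w_1,\dots,w_N$. The adjoint quotient restricts to an equivariant map
\[
\pi\colon\Sigma\to\ft/W,
\]
and $\ft/W$ is a $\BG$-module with weights $2d_1,\dots,2d_r$.

The scheme $X=\pi^{-1}(0)=\Sigma\cap\CN$ is a reduced, irreducible complete intersection of codimension $r$ in $\Sigma$, and $(X,e)$ is smoothly equivalent to $(\CN,e)$ (see \cite{Sl} and \cite[\S5]{Pr}). Thus $X$ is a $\BG$-cone whose equivariant multiplicity at the identity cocharacter is
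\[
\prod_i2d_i\Big/\prod_jw_j=2^r|W|\Big/\prod_jw_j .
\]
Its vertex is $\BQ$-spherical, because $\CN$ is rationally smooth \cite{BM}. Applying \eqref{eq:circle} to the cone $\Sigma$ gives $q(\Sigma\setminus\{e\})=\prod_jw_j$. By Proposition~\ref{pro:herbrand}, this number is also $q(X\setminus\{e\})\,q(\Sigma\setminus X)$. Hence \eqref{eq:circle} for the cone $X$ becomes
\begin{equation}\label{eq:complement}
\tau(\CN,e)=\frac{2^r|W|}{q(\Sigma\setminus X)}.
\end{equation}

We calculate the denominator along the fibres of $\pi$. Regard a point $c$ of $\ft/W$ as a $W$-orbit in $\ft$, and set $\Sigma_c=\pi^{-1}(c)$. For $w$ in $W$, let $\ft(w,\xi)$ be the $\xi$-eigenspace of $w$.

\begin{proposition}\label{pro:lefschetz}
Suppose $c\neq0$ and $\zeta$ is in the finite group $\BG_c$. Then
\[
\chi(\Sigma_c^{\,\zeta})=\frac1{|W|}\sum_{w\in W}Q_e(w)\,|c\cap\ft(w,\zeta^2)|.
\]
\end{proposition}

We postpone the proof to \S\ref{sec:lefschetz}.

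Let $\kappa$ be the real-valued function on roots of unity that depends only on the order and is determined recursively by
\begin{equation}\label{eq:kappa}
\sum_{\zeta\in\mu_k}\kappa(\zeta)=k\log k\qquad(k\geq1).
\end{equation}
Set $P=((\ft/W)\setminus\{0\})/\BG$. The fibre of $(\Sigma\setminus X)/\BG\to P$ over the class of $c$ is $\Sigma_c/\BG_c$. The $\BG_c$-orbit of a point $y$ of $\Sigma_c$ has $|\BG_c|/|\BG_y|$ elements, and so
\[
\int_{\Sigma_c/\BG_c}\log|\BG_y|\,d\chi
=\frac1{|\BG_c|}\int_{\Sigma_c}|\BG_y|\log|\BG_y|\,d\chi
=\frac1{|\BG_c|}\sum_{\zeta\in\BG_c}\kappa(\zeta)\,\chi(\Sigma_c^{\,\zeta}).
\]
The second equality comes from \eqref{eq:kappa} for the groups $\BG_y$. Now integrate over $P$ and use Propositions \ref{pro:herbrand} and \ref{pro:lefschetz}. The result is
\begin{equation}\label{eq:logq}
\log q(\Sigma\setminus X)=\frac1{|W|}\sum_{w\in W}Q_e(w)\sum_\zeta\kappa(\zeta)\int_P\frac{|c\cap\ft(w,\zeta^2)|}{|\BG_c|}\,d\chi .
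\end{equation}
Here $\zeta$ may run over all roots of unity, because $c\cap\ft(w,\zeta^2)$ is empty unless $\zeta$ is in $\BG_c$.

Fix $w$ and $\zeta$, and consider the natural map $\BP(\ft(w,\zeta^2))\to P$. Its fibre over the class of $c$ is $(c\cap\ft(w,\zeta^2))/\BG_c$. The stabilizer in $\BG$ of a non-zero element of $\ft$ is $\mu_2$, so this fibre has $2\,|c\cap\ft(w,\zeta^2)|/|\BG_c|$ points. The integral in \eqref{eq:logq} is therefore
\[
\tfrac12\chi\bigl(\BP(\ft(w,\zeta^2))\bigr)=\tfrac12\dim\ft(w,\zeta^2)=\tfrac12\sum_{k\,:\,\zeta^{2k}=1}a_k(w).
\]
By \eqref{eq:kappa}, the sum over $\zeta$ in \eqref{eq:logq} is then
\[
\sum_ka_k(w)\,k\log 2k=r\log2+\sum_ka_k(w)\,k\log k,
\]
since $\sum_kk\,a_k(w)=r$. Moreover $\langle1,Q_e\rangle_W=1$, by \eqref{eq:invariants} below with $Y=\{e\}$. Hence
\[
q(\Sigma\setminus X)=2^r\prod_{k\geq2}k^{k\langle a_k,\,Q_e\rangle_W}.
\]
Substituting this in \eqref{eq:complement} proves Theorem~\ref{thm:nil}.

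\subsection{Proof of Corollary \ref{cor:levi}}

We may assume that $\fl$ contains $\ft$. By the induction theorem of Alvis and Lusztig, proved in \cite{Lu2}, $Q_e$ is induced from the corresponding character $Q^\fl_e$ of $W_\fl$. The group $W_\fl$ acts trivially on the center of $\fl$. So for $k\geq2$, the restriction of $a_k$ to $W_\fl$ is the function $a_k^\fl$ attached to $[\fl,\fl]$. Frobenius reciprocity gives $\langle a_k,Q_e\rangle_W=\langle a_k^\fl,Q_e^\fl\rangle_{W_\fl}$, and the first statement follows from Theorem~\ref{thm:nil}. If $e$ is regular in $\fl$, then it is a smooth point of $\CN_\fl$, and so $\tau(\CN,e)=|W:W_\fl|$. The remaining statements are cases of this.

\subsection{Examples}

Let $\fg$ be of type $G_2$ and let $e$ be subregular, so $e$ lies in no proper Levi subalgebra. Then $Q_e=1+\rho+2\sigma$, where $\rho$ is the reflection character and $\sigma$ is a linear character with opposite values on the two classes of reflections. The function $\Lambda=\sum_ka_k\,k\log k$ has the value $2\log2$ on reflections. On rotations of orders $1$, $2$, $3$, $6$ its values are
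\[
0,\qquad 4\log2,\qquad 3\log3,\qquad 4\log2+3\log3 .
\]
The inner products of $\Lambda$ with $1$, $\rho$, and $\sigma$ are $\log12$, $0$, and $-\log2$. Theorem~\ref{thm:nil} gives $\tau(\CN,e)=4$, in agreement with the fact that the singularity is of type $D_4$.

Now let $\fg=\mathfrak{sl}_n$ with $n\geq4$. Then $\CN$ is an open subset of a Schubert variety in an affine Grassmannian \cite{Lu1}, so its singularities occur in an affine flag variety. By Corollary~\ref{cor:levi}, the local torsion is $n!$ at the origin and $n!/2$ along the minimal orbit. Every prime that divides $n!$ also divides $n!/2$. Thus $\CN\setminus\{0\}$ is not $p$-smooth for any prime $p$ dividing the numerator at the origin, and the hypothesis of \cite{GGL} fails for all of these primes.

\section{Herbrand quotients}\label{sec:herbrand}

Here we prove Proposition~\ref{pro:herbrand}. We show that $q$ is multiplicative, calculate it for certain products, and then cut $Y$ into such products.

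\begin{lemma}\label{lem:mult}
Suppose $Z$ is a closed, $\BG$-stable subvariety of $Y$, and set $Y'=Y\setminus Z$. If $q(Z)$ and $q(Y')$ are defined, then so is $q(Y)$, and $q(Y)=q(Z)\,q(Y')$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\HG_0(Z)\to\HG_0(Y)$. By \eqref{eq:period}, $K$ is isomorphic to the kernel of $\HG_{-2}(Z)\to\HG_{-2}(Y)$. So \eqref{eq:les} gives an exact sequence
\begin{multline*}
0\to K\to\HG_0(Z)\to\HG_0(Y)\to\HG_0(Y')\\
\to\HG_{-1}(Z)\to\HG_{-1}(Y)\to\HG_{-1}(Y')\to K\to0 .
\end{multline*}
It follows that all terms are finite. In the alternating product of their orders the two copies of $K$ cancel.
\end{proof}

\begin{lemma}\label{lem:product}
Suppose $m\geq1$ and $Y=Z\times(\BC_m\setminus\{0\})$, where $\BG$ acts trivially on $Z$. Then $q(Y)$ is defined and equals $m^{\chi(Z)}$.
\end{lemma}

\begin{proof}
By the Thom isomorphism, the sequence \eqref{eq:les} for the zero section of $Z\times\BC_m$ takes the form
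\[
\HG_i(Z)\xrightarrow{\ mu\ }\HG_{i-2}(Z)\to\HG_i(Y)\to\HG_{i-1}(Z)\xrightarrow{\ mu\ }\HG_{i-3}(Z).
\]
Because the action on $Z$ is trivial, $\HG_*(Z)=\BZ[u]\otimes\HBM_*(Z)$. Let $A$ and $A'$ be the even and odd parts of $\HBM_*(Z)$. For $i\leq0$, the group $\HG_i(Z)$ is $A$ or $A'$ according to the parity of $i$, and under these identifications $u$ is the identity. Taking $i=0$ and $i=-1$ we get exact sequences
\begin{gather*}
0\to A/mA\to\HG_0(Y)\to A'[m]\to0,\\
0\to A'/mA'\to\HG_{-1}(Y)\to A[m]\to0,
\end{gather*}
where $[m]$ denotes the kernel of multiplication by $m$. For a finitely generated abelian group $D$ we have $|D/mD|/|D[m]|=m^{\operatorname{rank}D}$. Hence $q(Y)=m^{\operatorname{rank}A-\operatorname{rank}A'}=m^{\chi(Z)}$.
\end{proof}

Now let $Y\subseteq V\setminus\{0\}$ be as in Proposition~\ref{pro:herbrand}, and let $w_1,\dots,w_N$ be the weights of $V$. For a non-empty subset $I$ of $\{1,\dots,N\}$, let $V_I$ be the set of vectors whose non-zero coordinates are exactly those indexed by $I$. Let $m_I$ be the greatest common divisor of the $w_j$ for $j$ in $I$. Every point of $V_I$ has stabilizer $\mu_{m_I}$.

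The variety $V_I$ is a torus, and $\BG$ acts on it by translation through $m_I$ times an indivisible cocharacter. The image of that cocharacter has a complementary subtorus $D_I$. So $V_I\cong D_I\times(\BC_{m_I}\setminus\{0\})$, with $\BG$ acting trivially on $D_I$. Because $Y$ is $\BG$-stable,
\[
Y\cap V_I\cong Z_I\times(\BC_{m_I}\setminus\{0\})
\]
for a locally closed subvariety $Z_I$ of $D_I$, and $Z_I$ maps bijectively onto $(Y\cap V_I)/\BG$.

List the subsets $I$ in order of increasing size. The union of the sets $Y\cap V_I$ over an initial segment of the list is closed in $Y$. By Lemmas \ref{lem:mult} and \ref{lem:product} and induction, $q(Y)$ is defined and
\[
\log q(Y)=\sum_I\chi(Z_I)\log m_I=\int_{Y/\BG}\log|\BG_y|\,d\chi .
\]
This proves Proposition~\ref{pro:herbrand}.

\section{Fixed points on the fibres of \texorpdfstring{$\pi$}{pi}}\label{sec:lefschetz}

It remains to prove Proposition~\ref{pro:lefschetz}. The argument uses Lusztig's construction of the Springer representations (see \cite{Lu1} and \cite{BM}) and Slodowy's simultaneous resolution of $\pi$. In this section cohomology has rational coefficients.

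Let $\widetilde\fg\to\fg$ be the Grothendieck resolution. It factors through a small, proper, birational map
\[
\nu\colon\widetilde\fg\to\fg'=\fg\times_{\ft/W}\ft .
\]
So $\CK=R\nu_*\BQ$ is, up to a shift, the intersection complex of $\fg'$. It is therefore canonically equivariant for $W\times\BG$, where $W$ acts on the second factor of $\fg'$ and $\BG$ acts on both factors as in \S\ref{sec:nil}. The action of $\BG$ lifts to $\widetilde\fg$. This lift induces the same equivariant structure on $\CK$, since the two structures agree on a dense open set.

For a subvariety $Y$ of $\fg$, let $Y'$ and $\widetilde Y$ be its preimages in $\fg'$ and $\widetilde\fg$. Then $H^*(\widetilde Y)=H^*(Y',\CK)$ carries commuting actions of $W$ and of the stabilizer of $Y$ in $\BG$, and restriction to a smaller subvariety respects these actions. For $Y=\{e\}$ this is the Springer representation. The $W$-invariant part of the direct image of $\CK$ on $\fg$ is the intersection complex of $\fg$, which is the constant sheaf. Hence pullback gives an isomorphism
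\begin{equation}\label{eq:invariants}
H^*(Y)\cong H^*(\widetilde Y)^W .
\end{equation}

The map $\widetilde\Sigma\to\Sigma$ is proper and $\BG$ contracts $\Sigma$ to $e$. So restriction is an isomorphism of $W$-modules $H^*(\widetilde\Sigma)\cong H^*(\CB_e)$. The connected group $\BG$ acts trivially on $H^*(\widetilde\Sigma)$. Slodowy \cite[\S4.2]{Sl} has shown that the natural map $\theta\colon\widetilde\Sigma\to\ft$ is a topologically trivial fibre bundle. Therefore restriction $H^*(\widetilde\Sigma)\to H^*(\theta^{-1}(t))$ is an isomorphism for every $t$ in $\ft$.

Now $\Sigma_c'$ is the disjoint union of the varieties $\Sigma_c\times\{t\}$ for $t$ in $c$, and the preimage of $\Sigma_c\times\{t\}$ in $\widetilde\fg$ is $\theta^{-1}(t)$. Let $\BQ[c]$ be the vector space with basis $c$. Then the map
\[
\BQ[c]\otimes H^*(\widetilde\Sigma)\to\bigoplus_{t\in c}H^*(\theta^{-1}(t))=H^*(\widetilde{\Sigma}_c),
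\qquad t\otimes a\mapsto a|_{\theta^{-1}(t)},
\]
is an isomorphism. It is equivariant for $W\times\BG_c$, because restriction from $\Sigma'$ to $\Sigma_c'$ is equivariant and this group permutes the varieties $\Sigma_c\times\{t\}$ as it permutes the elements $t$ of $c$. The alternating sum of the traces of $(w^{-1},\zeta)$ on $H^*(\widetilde{\Sigma}_c)$ is therefore
\[
Q_e(w^{-1})\,|\{\,t\in c\mid w^{-1}\zeta^2t=t\,\}|=Q_e(w)\,|c\cap\ft(w,\zeta^2)|,
\]
where we have used that $Q_e$ takes rational values. By \eqref{eq:invariants}, the average of these numbers over $W$ is the alternating sum of the traces of $\zeta$ on $H^*(\Sigma_c)$, which is $\chi(\Sigma_c^{\,\zeta})$. This proves Proposition~\ref{pro:lefschetz}.

\end{document}
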